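\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof of the Badiale--Guida--Rolando existence theorem for radial potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Badiale, Guida and Rolando on nonnegative radial solutions to
\[
-\triangle u+V(|x|)u=K(|x|)f(u)\quad\text{in }\R^N,\ N\geq 3,
\]
where the potentials may be singular or vanishing and $f$ is superlinear with double-power growth. All the cases of the theorem follow from one pointwise comparison with the weight $V+|x|^{-2}$. No compact embedding theorem and no sum of Lebesgue spaces is used, and $K$ need only be locally integrable.
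\end{abstract}

\section{Introduction and main results}

This paper deals with radial solutions to the problem
\begin{equation}
-\triangle u+V(|x|)u=K(|x|)f(u)\quad\text{in }\R^N,\qquad u\in H,
\tag*{$(P)$}
\end{equation}
where $N\geq3$ and $H$ is the Hilbert space
\[
H:=\Big\{u\in D^{1,2}(\R^N):\int Vu^2<\infty\Big\},\qquad
(u\mid h):=\int(\nabla u\cdot\nabla h+Vuh),
\]
with norm $\|\cdot\|$. We write $r=|x|$ and identify radial functions with their profiles. Unless otherwise indicated, integrals are over $\R^N$ with respect to $dx$. A \emph{solution} is a function $u\in H$ such that
\[
(u\mid h)=\int Kf(u)h\qquad\text{for all }h\in H,\text{ radial or not.}
\]
The following assumptions are in force throughout:
\begin{itemize}
\item[$(\mathbf V)$] $V:(0,\infty)\to[0,\infty)$ is measurable, and $V\in L^1(r_1,r_2)$ for some $0<r_1<r_2<\infty$;
\item[$(\mathbf K)$] $K:(0,\infty)\to(0,\infty)$ belongs to $L^1_{\rm loc}(0,\infty)$;
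\item[$(\mathbf f)$] $f:\R\to\R$ is continuous and $f(0)=0$.
\end{itemize}
The behaviour of the potentials at the two ends of $(0,\infty)$ is described by the next conditions, in which $c,C$ are positive constants and $V^0=1$:
\begin{itemize}
\item[$(\mathbf{VK}_0)$] $K\leq Cr^{\alpha_0}V^{\beta_0}$ for a.e.\ small $r$, with $\alpha_0\in\R$, $\beta_0\in[0,1]$;
\item[$(\mathbf{VK}_\infty)$] $K\leq Cr^{\alpha_\infty}V^{\beta_\infty}$ for a.e.\ large $r$, with $\alpha_\infty\in\R$, $\beta_\infty\in[0,1]$;
\item[$(\mathbf V_0)$] $V\geq cr^{-\gamma_0}$ for a.e.\ small $r$, with $\gamma_0>2$;
\item[$(\mathbf V_\infty)$] $V\geq cr^{-\gamma_\infty}$ for a.e.\ large $r$, with $\gamma_\infty<2$.
\end{itemize}
The last two are optional. \emph{We put $\gamma_0:=2$ if $(\mathbf V_0)$ is not assumed, and $\gamma_\infty:=2$ if $(\mathbf V_\infty)$ is not assumed.} With $F(t):=\int_0^tf(s)\,ds$, the conditions on the nonlinearity are:
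\begin{itemize}
\item[$(\mathbf f_1)$] $|f(t)|\leq M\min\{t^{q_1-1},t^{q_2-1}\}$ for all $t>0$, with $M>0$ and $q_1,q_2>1$;
\item[$(\mathbf F_1)$] $0\leq\theta F(t)\leq f(t)t$ for all $t\geq0$ and $F(t_0)>0$, with $\theta>2$, $t_0>0$;
\item[$(\mathbf F_2)$] $0<\theta F(t)\leq f(t)t$ for all $t\geq t_0$, with $\theta>2$, $t_0>0$.
\end{itemize}

The two ends are treated alike. So $(\alpha,\beta,\gamma,q)$ stands for $(\alpha_0,\beta_0,\gamma_0,q_1)$ at the origin and for $(\alpha_\infty,\beta_\infty,\gamma_\infty,q_2)$ at infinity, and we define $\nu_0,\delta_0$ and $\nu_\infty,\delta_\infty$ by
\[
\nu:=\frac{2N-2-\gamma}{4},\qquad \delta:=\alpha+(1-\beta)\gamma-(q-2)\nu .
\]

\begin{theorem}\label{main}
Assume that $(\mathbf{VK}_0)$, $(\mathbf{VK}_\infty)$ and $(\mathbf f_1)$ hold with
\begin{equation}\label{hyp}
q_1,q_2>2\qquad\text{and}\qquad\delta_0>0>\delta_\infty .
\end{equation}
Assume also either $(\mathbf F_1)$, or $(\mathbf F_2)$ and $K(|\cdot|)\in L^1(\R^N)$. Then $(P)$ has a nonnegative radial solution $u\neq0$.
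\end{theorem}

\begin{remark}\rm
This is the main theorem of Badiale, Guida and Rolando \cite[Theorem~1]{BGR2}, with all its cases. Indeed, for $\nu\neq0$ their limiting exponent is
\[
q_{**}=2\,\frac{2\alpha+(1-2\beta)\gamma+2(N-1)}{2(N-1)-\gamma}=2+\frac{\alpha+(1-\beta)\gamma}{\nu},
\]
so that $\delta=\nu(q_{**}-q)$. Hence (\ref{hyp}) means $q_2>\max\{2,q_{**}\}$ at infinity, while at the origin it means
\[
\begin{array}{ll}
\alpha_0>-(1-\beta_0)\gamma_0\ \text{ and }\ 2<q_1<q_{**}&\text{if }\gamma_0<2N-2,\\[2pt]
\alpha_0>-(1-\beta_0)\gamma_0\ \text{ and }\ q_1>2&\text{if }\gamma_0=2N-2,\\[2pt]
q_1>\max\{2,q_{**}\}&\text{if }\gamma_0>2N-2 .
\end{array}
\]
These are exactly the inequalities required in \cite{BGR2}. Our $(\mathbf K)$ is weaker than the assumption made there, which is $K\in L^s_{\rm loc}$ for some $s>2N/(N+2)$.
\end{remark}

Compactness through the decay of radial functions goes back to Strauss \cite{Strauss} and Ni \cite{Ni}. Potentials with separate power bounds were treated by Su, Wang and Willem \cite{SWW1,SWW2}; see also \cite{BM,GR}. The proof of Theorem~\ref{main} in \cite{BGR2} rests on the five compactness theorems of \cite{BGR1}, which embed the radial subspace of $H$ into $L^{q_1}_K+L^{q_2}_K$. It also needs the theory of Nemytski\u{\i} operators on that space \cite{BPR}, two radial estimates and a symmetric criticality result. The later extensions known to us \cite{BGRp,BZ,BGRq,BRS} keep the route through the sum space.

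We argue instead with the weight $W:=V+r^{-2}$. By Hardy's inequality it is controlled by the norm just as well as $V$. Unlike $V$, it always has a power lower bound, which allows us to replace any $\beta$ by $1$. The result is the pointwise inequality
\[
K|u|^{q-2}\leq C\|u\|^{q-2}\,r^{\delta}\,W\qquad\text{near each end, for radial }u,
\]
and (\ref{hyp}) says that $r^\delta\to0$ at both ends. This inequality and dominated convergence give all the compactness we need, with no distinction of cases in $\beta$ or $\gamma$. Apart from textbook facts on Sobolev and Hilbert spaces, the proof of Theorem~\ref{main} quotes only Hardy's inequality and the Mountain-Pass Theorem.

Several ingredients are borrowed. Bounding $|u|^{q-2}$ by a radial estimate and absorbing $u^2$ into the potential energy is the device of \cite{SWW1,SWW2}. It is applied to a ratio of potentials at infinity in \cite[Section~2.2]{APS}, with $\inf V>0$. The pointwise bounds in Lemma~\ref{radial} are those of \cite{SWW2} and \cite[Appendix]{BGR2}; we get them from the usual proof that $H^1\subset L^\infty$ on an interval. Hardy potentials are a familiar tool when $V$ decays fast \cite{MVS}, and \cite{BGR1} remarks that Hardy's inequality explains why $\gamma=2$ gives the same exponents as no lower bound on $V$. The use of Riesz representation to reach nonradial test functions comes from \cite{BGR2}, and the mountain-pass argument is the classical one of \cite{AR}. What we add is the reduction of the whole theorem to the inequality above.

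After an example in Section~\ref{S:ex}, we state two general results in Section~\ref{S:var} and prove them in Section~\ref{S:pfgen}. Section~\ref{S:pf} completes the proof of Theorem~\ref{main}. The Appendix, which is not needed for that theorem, derives the other existence and multiplicity theorems stated in the introduction of \cite{BGR2}.

\section{An example}\label{S:ex}

Let $V(r)=e^{1/r}+e^r$ and $K=V+k$, where $k\geq0$ is supported in $[1,2]$ and belongs to $L^1$ but to no $L^s$ with $s>1$. Let $f(t)=|t|^{q-2}t$. We may take $\alpha=0$ and $\beta=1$ at both ends, with $\gamma_0=2N$ and $\gamma_\infty=0$. Then $\delta_0=(q-2)/2$ and $\delta_\infty=-(N-1)(q-2)/2$, so Theorem~\ref{main} applies for every $q>2$. Because of $k$, these potentials are not covered by \cite{BGR2}.

\section{Variational approach and general results}\label{S:var}

Let $X$ be the closed subspace of radial functions in $H$. From now on $c,C$ denote positive constants that do not depend on $u$, $h$ or $r$. Set
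\[
W(r):=V(r)+r^{-2},\qquad \ell(r):=\min\{r^{\gamma_0/2},r^{\gamma_\infty/2}\}.
\]
Since $\gamma_\infty\leq2\leq\gamma_0$, we have $\ell(r)=r^{\gamma_0/2}$ for $r\leq1$, $\ell(r)=r^{\gamma_\infty/2}$ for $r\geq1$, and always $\ell(r)\leq r$. We use two properties of $W$:
\begin{equation}\label{W}
\int Wh^2\leq C\|h\|^2\quad\text{for all }h\in H,\qquad\qquad W\geq c\,\ell^{-2}\quad\text{a.e.}
\end{equation}
The first follows from Hardy's inequality $\int h^2/r^2\leq\frac{4}{(N-2)^2}\int|\nabla h|^2$. The second is $(\mathbf V_0)$ or $(\mathbf V_\infty)$ near an end where $\gamma\neq2$, and elsewhere it is provided by the term $r^{-2}$.

\begin{lemma}\label{radial}
Every $h\in H$ satisfies
\[
\int_{S^{N-1}}h(r\omega)^2\,d\omega\leq C\,\ell(r)\,r^{1-N}\|h\|^2\qquad\text{for a.e. }r>0 .
\]
Every $u\in X$ has a continuous profile on $(0,\infty)$, and
\[
|u(r)|\leq C\|u\|\,r^{-\nu_0}\ \text{ for }r\leq1,\qquad |u(r)|\leq C\|u\|\,r^{-\nu_\infty}\ \text{ for }r\geq1 .
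\]
\end{lemma}

Consider now the following smallness condition at the two ends:
\begin{itemize}
\item[$(\mathcal R)$] for every $\varepsilon>0$ there are $0<a<b$ such that, for all $u\in X$ and $h\in H$,
\[
\int_{r<a}K|u|^{q_1-1}|h|\leq\varepsilon\|u\|^{q_1-1}\|h\|,\qquad
\int_{r>b}K|u|^{q_2-1}|h|\leq\varepsilon\|u\|^{q_2-1}\|h\| .
\]
\end{itemize}

\begin{proposition}\label{op}
Let $q_1,q_2>1$. Assume $(\mathcal R)$ and $|f(t)|\leq M\min\{|t|^{q_1-1},|t|^{q_2-1}\}$ for all $t\in\R$. Then:
\begin{itemize}
\item[(i)] there is a map $T:X\to X$ such that $(Tu\mid h)=\int Kf(u)h$ for all $u\in X$ and $h\in H$;
\item[(ii)] $u_n\rightharpoonup u$ in $X$ implies $Tu_n\to Tu$ in $X$;
\item[(iii)] the functional $I(u):=\frac12\|u\|^2-\int KF(u)$ is of class $C^1$ on $X$, with gradient $\nabla I(u)=u-Tu$, and for every $\varepsilon>0$ there is $C_\varepsilon$ such that
\begin{equation}\label{low}
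I(u)\geq\tfrac12\|u\|^2-C_\varepsilon\|u\|^{q_1}-M\varepsilon\|u\|^{q_2}.
\end{equation}
\end{itemize}
In particular, the critical points of $I$ are solutions to $(P)$.
\end{proposition}

\section{Proof of the general results}\label{S:pfgen}

\begin{proof}[\bf Proof of Lemma \ref{radial}]
In polar coordinates $h$ is a Sobolev function away from the origin. So we may assume that, for a.e.\ $\omega$, the function $v(s):=h(s\omega)$ is locally absolutely continuous on $(0,\infty)$, with $|v'(s)|\leq|\nabla h(s\omega)|$ a.e. Fix $r>0$ and put $\ell=\ell(r)$ and $J=[r,r+\ell]\subseteq[r,2r]$. For $s\in J$ we have $v(r)^2\leq v(s)^2+2\int_J|vv'|$. Averaging over $s\in J$ and using $2|vv'|\leq\ell^{-1}v^2+\ell v'^2$, we get
\[
v(r)^2\leq\ell\int_J\big(2\ell^{-2}v^2+v'^2\big)\,ds .
\]
On $J$ we have $s\geq r$ and $\ell(s)\leq2^{\gamma_0/2}\ell$, so $\ell^{-2}\leq CW(s)$ by (\ref{W}). Therefore
\[
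v(r)^2\leq C\,\ell\,r^{1-N}\int_0^\infty\big(Wv^2+v'^2\big)s^{N-1}\,ds .
\]
Integrating in $\omega$ and using (\ref{W}) gives the first claim. If $h$ is radial, then $v$ does not depend on $\omega$. The second claim follows, because $r^{\gamma/2}r^{1-N}=r^{-2\nu}$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{op}]
Given $\varepsilon>0$, take $a,b$ from $(\mathcal R)$ and let $A:=\{a\leq r\leq b\}$. For $u\in X$ and $h\in H$ we have
\begin{equation}\label{out}
\int_{\R^N\setminus A}K|f(u)h|\leq M\varepsilon\big(\|u\|^{q_1-1}+\|u\|^{q_2-1}\big)\|h\| .
\end{equation}
Moreover, Lemma~\ref{radial} and the Cauchy--Schwarz inequality on spheres give
\begin{equation}\label{in}
\sup_A|u|\leq C_A\|u\|,\qquad\int_Ak|h|\leq C_A\|h\|\int_Ak\quad\text{for every radial }k\geq0 .
\end{equation}

(i) Apply (\ref{in}) with $k=K|f(u)|\leq MK|u|^{q_1-1}$ and add (\ref{out}). Since $K\in L^1(A)$, we obtain
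\begin{equation}\label{tot}
\int K|f(u)h|\leq\big(C_\varepsilon\|u\|^{q_1-1}+M\varepsilon\|u\|^{q_2-1}\big)\|h\| .
\end{equation}
So $h\mapsto\int Kf(u)h$ is a bounded linear form on $H$. Let $Tu\in H$ be its Riesz representative. Both the form and the scalar product are $O(N)$-invariant, so $Tu$ is radial by uniqueness.

(ii) The sequence $(u_n)$ is bounded in $X$, so (\ref{out}) and (\ref{in}) give
\[
\|Tu_n-Tu\|\leq C\varepsilon+C_A\int_AK|f(u_n)-f(u)| ,
\]
with $C$ independent of $n$ and $\varepsilon$. By Lemma~\ref{radial}, evaluation at any $r>0$ is a bounded linear form on $X$. Hence $u_n\to u$ pointwise, and the $u_n$ are uniformly bounded on $A$. The last integral thus tends to $0$ by dominated convergence, and $\varepsilon$ is arbitrary.

(iii) For $u,h\in X$, estimate (\ref{tot}) allows us to use Fubini's theorem:
\begin{equation}\label{fub}
\int K\big(F(u+h)-F(u)\big)=\int_0^1\big(T(u+th)\mid h\big)\,dt .
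\end{equation}
With $u=0$, this and (\ref{tot}) show that $I$ is well defined and satisfies (\ref{low}). Since $T$ is continuous by (ii), the right-hand side of (\ref{fub}) equals $(Tu\mid h)+o(\|h\|)$. So $I\in C^1(X)$ and $\nabla I(u)=u-Tu$. Finally, $u=Tu$ means by (i) that $u$ solves $(P)$.
\end{proof}

\section{Proof of the existence result for problem $(P)$}\label{S:pf}

\begin{lemma}\label{tail}
If $(\mathbf{VK}_0)$, $(\mathbf{VK}_\infty)$ and (\ref{hyp}) hold, then $(\mathcal R)$ holds.
\end{lemma}

\begin{proof}[\bf Proof]
Near either end we have $V\leq W$ and $W\geq cr^{-\gamma}$. Since $0\leq\beta\leq1$,
\[
K\leq Cr^\alpha W^{\beta-1}W\leq Cr^{\alpha+(1-\beta)\gamma}\,W .
\]
As $q\geq2$, Lemma~\ref{radial} then gives
\[
K|u|^{q-2}\leq C\|u\|^{q-2}\,r^\delta\,W\qquad\text{for all }u\in X .
\]
Multiply by $|uh|$ and integrate, noting that $\int W|uh|\leq C\|u\|\|h\|$ by (\ref{W}). For small $a$ and large $b$, the two inequalities of $(\mathcal R)$ follow with $Ca^{\delta_0}$ and $Cb^{\delta_\infty}$ in place of $\varepsilon$. These factors tend to $0$ as $a\to0$ and $b\to\infty$.
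\end{proof}

We use the Mountain-Pass Theorem \cite{AR} in the following form. Let $I\in C^1(X)$ satisfy the Palais--Smale condition, $I(0)=0$, $\inf_{\|u\|=\rho}I(u)>0$ for some $\rho>0$, and $I(e)<0$ for some $e$ with $\|e\|>\rho$. Then $I$ has a critical point $u$ with $I(u)>0$.

\begin{proof}[\bf Proof of Theorem \ref{main}]
We look for $u\geq0$, so we may redefine $f(t):=0$ for $t<0$. By Lemma~\ref{tail}, Proposition~\ref{op} applies.

\emph{Geometry.} Since $q_1,q_2>2$, (\ref{low}) gives $\inf_{\|u\|=\rho}I(u)>0$ for small $\rho>0$. Under either $(\mathbf F_1)$ or $(\mathbf F_2)$, we have $F(t_0)>0$ and $F(t)/t^\theta$ is nondecreasing on $[t_0,\infty)$. Hence
\begin{equation}\label{grow}
F(t)\geq ct^\theta-C\qquad\text{for all }t\geq0 .
\end{equation}
Fix a smooth radial $\varphi\geq0$, $\varphi\neq0$, supported in $A_0:=\{r_1<r<r_2\}$. Then $\varphi\in X$ by $(\mathbf V)$, and
\[
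I(t\varphi)\leq\frac{t^2}{2}\|\varphi\|^2-ct^\theta\int K\varphi^\theta+C\int_{A_0}K\longrightarrow-\infty\qquad\text{as }t\to+\infty .
\]

\emph{Palais--Smale condition.} The function $\theta F(t)-f(t)t$ is nonpositive under $(\mathbf F_1)$. Under $(\mathbf F_2)$ it is bounded above, and $K(|\cdot|)\in L^1(\R^N)$. In both cases $\int K(\theta F(u)-f(u)u)\leq C$ on $X$, that is,
\[
\Big(\frac\theta2-1\Big)\|u\|^2\leq\theta I(u)-(\nabla I(u)\mid u)+C .
\]
Thus any sequence with $I(u_n)$ bounded and $\nabla I(u_n)\to0$ is bounded. Along a weakly convergent subsequence, $u_n=\nabla I(u_n)+Tu_n$ converges strongly by Proposition~\ref{op}(ii).

The Mountain-Pass Theorem now gives a critical point $u\neq0$ of $I$, which is a radial solution to $(P)$. Testing with $u_-:=\max\{-u,0\}$ gives $-\|u_-\|^2=\int Kf(u)u_-=0$, so $u\geq0$.
\end{proof}

\section{Appendix}

The same tools give the remaining results stated in the introduction of \cite{BGR2}. We do not discuss the abstract theorems on general nonlinearities $g(|x|,u)$ from which those results are deduced there. For the sublinear case, define $\delta'_0$ and $\delta'_\infty$ by
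\[
\delta':=\alpha+(1-\beta)\gamma+\tfrac12(2-q)(N-\gamma).
\]

\begin{theorem}\label{sub}
Assume that $(\mathbf{VK}_0)$, $(\mathbf{VK}_\infty)$ and $(\mathbf f_1)$ hold with
\[
2\beta_0\leq q_1<2,\qquad2\beta_\infty\leq q_2\leq2,\qquad\delta'_0>0>\delta'_\infty .
\]
Let $Q\geq0$ be radial, with $rQ\in L^2(\R^N)$. Suppose that $Q$ is not a.e.\ zero on $A_0$, or that $\liminf_{t\to0^+}F(t)/t^\theta>0$ for some $\theta<2$. Then $-\triangle u+Vu=Kf(u)+Q$ has a nonnegative radial weak solution $u\in H$, $u\neq0$.
\end{theorem}

This contains \cite[Theorems 5 and 6]{BGR2}. Indeed, for $\gamma\neq N$ we have $\delta'=\frac12(N-\gamma)(q_*-q)$, where $q_*=2(\alpha-\beta\gamma+N)/(N-\gamma)$ is the exponent used there. So their inequalities between $q$ and $q_*$ give the required signs. In their remaining case $q_1<2$, $\gamma_0\leq N$ and $\alpha_0+(1-\beta_0)\gamma_0\geq0$, strictly if $\gamma_0=N$, and then $\delta'_0>0$ is immediate.

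\begin{proof}[\bf Proof]
We first check $(\mathcal R)$. At an end where $q=2$ we have $\delta'=\delta$, and the proof of Lemma~\ref{tail} applies. If $q<2$, put $p:=2/(2-q)$. H\"older's inequality and (\ref{W}) give, for any measurable set $E$,
\[
\int_EK|u|^{q-1}|h|\leq C\,\|KW^{-q/2}\|_{L^p(E)}\,\|u\|^{q-1}\|h\| .
\]
Since $\beta\leq q/2$, near the end in question we have
\[
KW^{-q/2}\leq Cr^{\alpha+(q/2-\beta)\gamma}=Cr^{\delta'-N/p}.
\]
So the $L^p$ norm is $O(a^{\delta'_0})$ on $\{r<a\}$ and $O(b^{\delta'_\infty})$ on $\{r>b\}$, and $(\mathcal R)$ follows.

Redefine $f(t):=0$ for $t<0$. By Hardy's inequality, $h\mapsto\int Qh$ is bounded on $H$, and its Riesz representative $z$ is radial. The functional $I_Q(u):=I(u)-(z\mid u)$ is coercive on $X$, by (\ref{low}) with $M\varepsilon<1/2$. It is sequentially weakly lower semicontinuous, because $\int KF(u)=\int_0^1(T(tu)\mid u)\,dt$ is sequentially weakly continuous by Proposition~\ref{op}(ii) and dominated convergence. Hence $I_Q$ has a minimizer $u$. It satisfies $u=Tu+z$, so it is a weak solution. Testing with $u_-$ gives $-\|u_-\|^2=\int Qu_-\geq0$, so $u\geq0$.

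If $Q$ is not a.e.\ zero on $A_0$, then $z\neq0$ and so $u\neq0$. Otherwise, for small $t>0$,
\[
I_Q(u)\leq I_Q(t\varphi)\leq\frac{t^2}{2}\|\varphi\|^2-ct^\theta\int K\varphi^\theta<0 ,
\]
and again $u\neq0$.
\end{proof}

The next statement is \cite[Theorem 8]{BGR2} on $\R^N$, without the additional lower bound on $f$ assumed there in the superlinear case.

\begin{theorem}
Let $f$ be odd. Under the assumptions of Theorem~\ref{main}, or those of Theorem~\ref{sub} with $Q=0$, problem $(P)$ has infinitely many radial solutions.
\end{theorem}

\begin{proof}[\bf Proof]
We do not truncate $f$. Proposition~\ref{op} still applies, $I$ is even and $X$ is infinite dimensional. Palais--Smale sequences are bounded, as before in the superlinear case and by coercivity in the sublinear one. So they have convergent subsequences.

In the superlinear case we use \cite[Theorem 9.12]{Rab}. It states that an even $C^1$ functional with $I(0)=0$ and the Palais--Smale property has unbounded critical values, provided that $\inf_{\|u\|=\rho}I>0$ for some $\rho>0$ and that $I\leq0$ outside a bounded set in each finite-dimensional subspace $Y$. Only the last condition remains to be checked. Choose a compact annulus $A$ so large that no nonzero element of $Y$ vanishes identically on $A$. Outside $A$, use that either $F\geq0$, or $F$ is bounded below and $K(|\cdot|)\in L^1(\R^N)$. On $A$, use (\ref{grow}). By equivalence of norms on $Y$,
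\[
\int KF(u)\geq c\int_AK|u|^\theta-C_A\geq c_Y\|u\|^\theta-C_A\qquad\text{for }u\in Y,
\]
which suffices since $\theta>2$.

In the sublinear case we use Clark's theorem in the form of \cite[Lemma 2.4]{Wang}. It states that an even $C^1$ functional, bounded below, with $I(0)=0$ and the Palais--Smale property, has negative critical values tending to $0$, provided that for each $k$ it is negative on a sphere centred at $0$ in some $k$-dimensional subspace. Take any $k$-dimensional space of smooth radial functions supported in $A_0$. On it the supremum norm is equivalent to $\|\cdot\|$, so $I(u)\leq\frac12\|u\|^2-c\|u\|^\theta<0$ for small $u\neq0$.
\end{proof}

\begin{remark}\rm
Let $\Omega$ be a ball or the exterior of a ball, centred at the origin. Assume that $K$ is integrable up to $\partial\Omega$, as is also needed in \cite{BGR2} when $K$ is extended by zero. Set $V=K=0$ outside $\Omega$, and replace $H$ by its closed subspace $H\cap D^{1,2}_0(\Omega)$, which is $O(N)$-invariant and stable under $u\mapsto u_-$. At the end lying outside $\Omega$ take $\gamma=2$; there $(\mathcal R)$ is trivial for any exponent. With $q_1=q_2$, all the proofs above apply unchanged. This gives \cite[Theorems 3 and 4]{BGR2} and the corresponding multiplicity statements.
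\end{remark}

\end{document}
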